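\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A (Short-time existence and uniqueness)}
\newtheorem*{thmB}{Theorem B (The $s$-energy flow)}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{The spinor flow: a short proof of existence and uniqueness}
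\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed spin manifold. Ammann, Weiss and Witt proved that the negative gradient flow of the spinorial energy has a unique short-time solution for every initial condition. We give a short proof which needs neither a formula for the gradient nor an auxiliary flow of maps into $M$ of parabolic type. Both assertions follow from one pointwise inequality, which we read off from Koszul's formula.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric with a non-zero parallel spinor is Ricci-flat and has special holonomy \cite{hi74}, \cite{wa89}. To look for such metrics by variational methods, Ammann, Weiss and Witt \cite{aww16} let the metric and the spinor vary together. Let $M$ be a closed manifold of dimension $n\geq2$ with a fixed spin structure, and let $\cN$ be the space of pairs $\Phi=(g,\phi)$, where $g$ is a metric and $\phi$ is a $g$-spinor field of length one. The \emph{spinorial energy} is
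\[
\cE:\cN\to\R,\qquad \cE(g,\phi)=\tfrac12\int_M|\nabla^g\phi|^2\,dv^g .
\]
If $Q$ denotes its negative $L^2$-gradient, the \emph{spinor flow} is the equation
\begin{equation}\label{flow}
\partial_t\Phi_t=Q(\Phi_t),\qquad \Phi_0=\bar\Phi .
\end{equation}
Solutions are always understood to be smooth in space and time, up to $t=0$. The purpose of this article is a simpler proof of the main result on this flow, Theorem~B of \cite{aww16}.

\begin{thmA}
For every $\bar\Phi\in\cN$, equation \eqref{flow} has a solution on some interval $[0,\epsilon]$ with $\epsilon>0$. Any two solutions agree on their common interval of definition. Thus there is a unique maximal solution, and it is defined on an interval $[0,T)$ with $0<T\leq\infty$.
\end{thmA}

The difficulty is that $\cE$ is invariant under diffeomorphisms, so that \eqref{flow} is only weakly parabolic. The proof in \cite{aww16} computes $Q$, then the symbol of its linearisation, and then the symbol of a DeTurck modification \cite{dt83}. For uniqueness it follows \cite{ha95} and solves a second quasilinear parabolic system, this time for maps $M\to M$. Collins and Phong \cite{cp21} rederive these symbols in their work on flows with flux. He and Wang \cite{hw19} use the formula for $Q$ to relate \eqref{flow} to a modified Ricci flow. The recent results on gradient flows of $H$-structures in \cite{fflms26} also rest on explicit symbols and DeTurck's trick.

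\medskip

We work with the integrand of $\cE$ instead of its gradient. In a chart it is a quadratic polynomial in the first derivatives of $\Phi$. The only calculation with spinors (Proposition~\ref{key}) shows that on rank-one tensors its leading part is a sum of two squares, which vanishes only in the directions of diffeomorphisms. Let $\lambda$ be the adjoint of the Lie derivative. Using $\lambda$ to fix the gauge adds a third square, and existence follows. For uniqueness, let $w$ be the difference of two solutions. The identity $\lambda Q=0$ shows that $\partial_t(\lambda w)$ is of first order in $w$, and so Gronwall's lemma applies to $\|w\|^2+\|\lambda w\|^2$. From analysis we quote only G\aa rding's inequality and short-time existence for \emph{strongly} parabolic systems. No result of \cite{aww16} is used.

\medskip

The analytic devices are not new. The passage from the gauged flow to \eqref{flow} is DeTurck's. Fixing the gauge with the adjoint of the infinitesimal action is familiar from the Yang--Mills flow \cite[\S6.3]{dk90}; compare also \cite[\S4.2]{fi11}. Hamilton \cite[\S\S5--6]{ha82} introduced the analogue of $\lambda w$ as an extra unknown in the linear theory behind his Nash--Moser argument. Kotschwar proved uniqueness for curvature flows by energy estimates \cite{ko14}, \cite{ko16}, and our estimate is closest to his first-order energy for the Ricci flow \cite{ko17}. What we add is the observation that, for the spinor flow, the variational structure and Proposition~\ref{key} provide everything these devices need.

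\medskip

The proof also covers the functionals $\cE_s=\cE+s\int_M\mathrm{scal}^g\,dv^g$ in the full range of parameters treated in \cite[Section~6]{aww16}.

\begin{thmB}
If $n\geq3$ and $-\frac1{8(n-2)}<s<\frac18$, then Theorem~A holds for the negative gradient flow of $\cE_s$.
\end{thmB}

\section{Spin geometry}

In this section we express the spin connection and the Lie derivative in terms of frames. For background see \cite{lm89} and \cite{bg92}.

\subsection{The universal spinor bundle}

The spin structure is a principal $\widetilde{\GL}{}^+_n$-bundle $\tilde P$ which doubly covers the bundle of oriented frames. A point $b\in\tilde P_x$ thus determines a basis $e_1,\dots,e_n$ of $T_xM$, with dual basis $\theta^1,\dots,\theta^n$. Let $\Sigma_n$ be the real or complex spin representation with its invariant real inner product, and let $E_1,\dots,E_n$ be the standard basis of $\R^n$. Clifford multiplication by $Y\in\R^n$ satisfies $Y\cdot Y\cdot\chi=-|Y|^2\chi$ and $|Y\cdot\chi|=|Y||\chi|$.

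The \emph{universal bundle of unit spinors} $S(\Sigma M)\to M$ consists of the classes $[b,\chi]$, where $b\in\tilde P$, $\chi\in\Sigma_n$, $|\chi|=1$, and $[bk,\chi]=[b,k\chi]$ for $k\in\Spin_n$. Such a class is a metric $\sum_i\theta^i\otimes\theta^i$ at one point together with a unit spinor for it. Hence $\cN=\Gamma(S(\Sigma M))$. If $\Phi=(g,\phi)$ is written locally as $[b,\chi]$, then $\nabla^g_{e_k}\phi=[b,\tau_k]$ with
\begin{equation}\label{conn}
\tau_k=d\chi(e_k)+\tfrac12\sum_{i<j}\omega_{kij}\,E_i\cdot E_j\cdot\chi,\qquad \omega_{kij}=g(\nabla^g_{e_k}e_i,e_j).
\end{equation}
By Koszul's formula,
\begin{equation}\label{koszul}
2\omega_{kij}=c_{kij}-c_{ijk}+c_{jki},\qquad c_{kij}=g([e_k,e_i],e_j)=-d\theta^j(e_k,e_i).
\end{equation}

For a real $n\times n$ matrix $a$ and a spinor $\eta\perp\chi$, let $\{a,\eta\}$ be the velocity at $r=0$ of the curve
\[
r\mapsto\Big[\,b\exp(-ra),\ \frac{\chi+r\eta}{|\chi+r\eta|}\,\Big].
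\]
Along this curve $\dot\theta^i=\sum_ja_{ij}\theta^j$ at $r=0$. The linear map $(a,\eta)\mapsto\{a,\eta\}$ is onto the vertical tangent space of $S(\Sigma M)$ at $[b,\chi]$, and its kernel comes from the action of $\Spin_n$. Therefore \emph{we may add any skew-symmetric matrix to $a$ without changing $\{a,\eta\}$, provided we adjust $\eta$.}

Each vertical vector has exactly one representative with $a$ symmetric. It determines the pair $\dot g=2\sum a_{ij}\theta^i\otimes\theta^j$, $\dot\phi=[b,\eta]$, and this is the Bourguignon--Gauduchon splitting \cite{bg92}. The $L^2$-product used to define $Q$ is given on vertical vector fields $v=(\dot g,\dot\phi)$ along $\Phi$ by
\[
\lla v,v\rra_\Phi=\int_M\big(|\dot g|_g^2+|\dot\phi|^2\big)\,dv^g .
\]

\subsection{The Lie derivative}

A \emph{spin-diffeomorphism} is an automorphism $F$ of $\tilde P$ covering the differential of a diffeomorphism $f$ of $M$. It acts on $S(\Sigma M)$ by $[b,\chi]\mapsto[Fb,\chi]$, and on $\cN$ by $F^*\Phi=F^{-1}\circ\Phi\circ f$. In terms of local data, this replaces $(\theta^i,\chi)$ by $(f^*\theta^i,\chi\circ f)$.

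An isotopy $f_t$ with $f_0=\id$ lifts uniquely to spin-diffeomorphisms $F_t$ with $F_0=\id$. If $X=\sum_iX^ie_i$ is its initial velocity, Cartan's formula gives
\begin{equation}\label{lie}
\cL_X\Phi:=\tfrac{d}{dt}\big|_{t=0}F_t^*\Phi=\{a,d\chi(X)\},\qquad a_{ij}=dX^i(e_j)+d\theta^i(X,e_j).
\end{equation}

\section{The spinorial energy functional}\label{sec.energy}

In this section we fix $\bar\Phi=(\bar g,\bar\phi)\in\cN$, written locally as $[\bar b,\bar\chi]$, and study $\cE$ near $\bar\Phi$.

\subsection{The functional in a chart}

Let $V\to M$ be the Euclidean vector bundle of vertical tangent vectors along $\bar\Phi$. The map
\[
\{a,\eta\}\mapsto\Big[\,\bar b\exp(-a),\ \frac{\bar\chi+\eta}{|\bar\chi+\eta|}\,\Big],\qquad a\text{ symmetric},
\]
does not depend on the choice of $\bar b$. By polar decomposition it is a fibre-preserving diffeomorphism from $V$ onto an open subset of $S(\Sigma M)$. It sends the zero section to $\bar\Phi$, and its fibre derivative there is the identity. We use it to regard elements of $\cN$ near $\bar\Phi$, and their variations, as sections of $V$.

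From now on, integrals, adjoints and norms without further specification refer to $\bar g$ and the metric of $V$. Let $D$ denote a fixed connection on $V$, and also the Levi-Civita connection of $\bar g$. Its components in a local $\bar g$-orthonormal frame are written $D_j$. We write $\|w\|$ for the $L^2$-norm and put $\|w\|_1^2=\|w\|^2+\|Dw\|^2$.

For $u\in\Gamma(V)$, the local data $b(x)$ and $\chi(x)$ are smooth functions of $x$ and $u(x)$. By \eqref{conn} and \eqref{koszul}, each $\tau_k$ is therefore affine in $Du$. Together with \eqref{lie}, this shows that
\begin{align}
\lla v,v'\rra_u&=\int\la G(u)v,v'\ra,\notag\\
\cE(u)&=\int L(u,Du),\qquad L(u,p)=\tfrac12q(u)(p,p)+(\text{terms affine in }p),\label{lagr}\\
\cL_Xu&=\sum_j\rho^j(u)D_jX+\beta(u,Du)X.\notag
\end{align}
Here $G(u)$ is symmetric and positive definite, $G(0)=\id$, and
\[
q(u)(p,p')=\sum_{i,j}\la q^{ij}(u)p_j,p'_i\ra
\]
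is a symmetric bilinear form on $T^*M\otimes V$. All coefficients are smooth functions of $x$ and of the arguments shown. The negative gradient is determined by
\begin{equation}\label{weak}
\int\la G(u)Q(u),v\ra=-\int\big(\partial_pL(u,Du)(Dv)+\partial_uL(u,Du)(v)\big)
\end{equation}
for all $v\in\Gamma(V)$. Integrating by parts, we find
\begin{equation}\label{Q}
Q(u)=G(u)^{-1}\sum_{i,j}q^{ij}(u)D_iD_ju+(\text{a smooth function of }u,Du).
\end{equation}

\subsection{Symmetries of the functional}

Define $\lambda_u:\Gamma(V)\to\Gamma(TM)$ by requiring $\int\la\lambda_uv,X\ra=\lla v,\cL_Xu\rra_u$ for all vector fields $X$. Integration by parts shows that $\lambda_u$ is a linear first-order operator whose coefficients are smooth functions of $(u,Du)$. In particular,
\begin{equation}\label{lambda}
\lambda_0v=-\sum_j\rho^j(0)^*D_jv+(\text{terms of order zero}).
\end{equation}

\begin{lem}\label{sym}
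We have $Q(F^*\Phi)=F^*Q(\Phi)$ for every spin-diffeomorphism $F$, and $\lambda_uQ(u)=0$ for every $u\in\Gamma(V)$.
\end{lem}

\begin{proof}
Since $F^*$ pulls back all local data by $f$, it preserves both $\cE$ and the $L^2$-product. This gives the first identity. Differentiating $\cE(F_t^*\Phi)=\cE(\Phi)$ at $t=0$ gives $\lla Q(\Phi),\cL_X\Phi\rra_\Phi=0$ for all $X$, which is the second.
\end{proof}

\begin{rem}
Rescaling the frames by $c^{-1}$ multiplies $\tau_k$ by $c^{-1}$ and $\cE$ by $c^{n-2}$. So for $n\geq3$ the critical points of $\cE$ are exactly the pairs with $\nabla^g\phi=0$. Thus Proposition~A of \cite{aww16} needs no formula for $Q$ either.
\end{rem}

\subsection{The symbol}

For $\xi\in T_x^*M$ put $\rho_\xi=\sum_j\xi_j\rho^j(0):T_xM\to V_x$. By \eqref{lie},
\[
\rho_\xi X=\{(X^i\xi_j)_{ij},0\}.
\]

\begin{prop}\label{key}
For all non-zero $\xi\in T_x^*M$ and $v\in V_x$,
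\[
q(0)(\xi\otimes v,\xi\otimes v)+|\rho_\xi^*v|^2>0 .
\]
\end{prop}

\begin{proof}
By homogeneity we may assume that $\xi$ is the first covector $\theta^1$ of the frame $\bar b$ at $x$. Write $v=\{a,\eta\}$. After adding a skew-symmetric matrix to $a$, we have $a_{1j}=0$ and $a_{ij}=a_{ji}$ for $i,j\geq2$. Then
\[
a_{ij}=X^i\xi_j+\gamma_{ij},\qquad v=\rho_\xi X+\{\gamma,\eta\},
\]
where $X^i=a_{i1}$ and $\gamma$ is symmetric with vanishing first row and column.

Choose a function $h$ with $h(x)=0$ and $dh_x=\xi$. Near $x$ consider the sections
\[
\Big[\,\bar b\exp(-rha),\ \frac{\bar\chi+rh\eta}{|\bar\chi+rh\eta|}\,\Big],\qquad r\in\R,
\]
with $a$ and $\eta$ constant. In the chart they satisfy $u(x)=0$ and $Du(x)=r\,\xi\otimes v$. At $x$, the frame and the spinor do not depend on $r$, while $d\chi$ and $d\theta^j$ change by $r$ times
\[
\xi\otimes\eta\qquad\text{and}\qquad\sum_ia_{ji}\,\xi\wedge\theta^i=\sum_i\gamma_{ji}\,\xi\wedge\theta^i .
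\]
By \eqref{koszul}, $c_{kij}$ changes by $r(\xi_i\gamma_{jk}-\xi_k\gamma_{ij})$, and hence $\omega_{kij}$ changes by $r(\xi_i\gamma_{jk}-\xi_j\gamma_{ik})$. By \eqref{conn}, $\tau_k$ changes by $r\dot\tau_k$, where
\begin{equation}\label{taudot}
\dot\tau_1=\eta,\qquad \dot\tau_k=\tfrac12E_1\cdot(\gamma E_k)\cdot\bar\chi\quad(k\geq2).
\end{equation}
Comparing the coefficients of $r^2$ in $L(0,r\,\xi\otimes v)=\frac12\sum_k|\tau_k+r\dot\tau_k|^2$, we obtain
\begin{equation}\label{squares}
q(0)(\xi\otimes v,\xi\otimes v)=|\eta|^2+\tfrac14|\gamma|^2 .
\end{equation}
This is positive unless $\eta=0$ and $\gamma=0$. In that case $v=\rho_\xi X$, so that $\la\rho_\xi^*v,X\ra=|v|^2\neq0$.
\end{proof}

\section{The negative gradient flow}\label{sec.flow}

In this section we prove Theorem~A. We use two classical facts about a Euclidean vector bundle $V$ over a closed Riemannian manifold.

\medskip

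\noindent\textbf{Strongly parabolic systems} (see \cite[Chapter~15, \S\S7--8]{ta11}, and \cite[Main Theorem~1]{ba10} for a formulation on vector bundles). \emph{Consider a system
\[
\partial_tu=\sum_{i,j}A^{ij}(u)D_iD_ju+H(u,Du)
\]
with smooth coefficients. Suppose that $A^{ij}(0)^*=A^{ji}(0)$ and that $\sum\xi_i\xi_j\la A^{ij}(0)v,v\ra>0$ for all non-zero $\xi$ and $v$. Then for some $\epsilon>0$ there is a smooth solution on $M\times[0,\epsilon]$ with $u|_{t=0}=0$.}

\medskip

\noindent\textbf{G\aa rding's inequality} (see \cite[Chapter~3]{gm12}). \emph{Let $B$ be a smooth field of quadratic forms on $V\oplus(T^*M\otimes V)$ with $B(0,\xi\otimes v)>0$ for all non-zero $\xi$ and $v$. Then there are $\kappa,C>0$ such that $\int B(w,Dw)\geq\kappa\|w\|_1^2-C\|w\|^2$ for all $w\in\Gamma(V)$.}

\subsection{Existence}

In the chart centred at $\bar\Phi$, consider the problem
\begin{equation}\label{gauged}
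\partial_tu=Q(u)-\cL_Xu,\qquad X=\lambda_0u,\qquad u|_{t=0}=0 .
\end{equation}
By \eqref{lagr}, \eqref{Q} and \eqref{lambda}, it has the form above with
\[
A^{ij}(u)=G(u)^{-1}q^{ij}(u)+\rho^i(u)\rho^j(0)^* .
\]
We have $A^{ij}(0)^*=A^{ji}(0)$, and $\sum\xi_i\xi_j\la A^{ij}(0)v,v\ra$ is exactly the expression in Proposition~\ref{key}. So \eqref{gauged} has a solution on some interval $[0,\epsilon]$. Let $\tilde\Phi_t\in\cN$ and $X_t$ be the corresponding sections and vector fields.

Since $M$ is closed, the ordinary differential equation $\partial_tf_t=X_t\circ f_t$, $f_0=\id$, defines an isotopy on $[0,\epsilon]$. Let $F_t$ be its lift and put $\Phi_t=F_t^*\tilde\Phi_t$. Then $\Phi_0=\bar\Phi$, and by the chain rule and Lemma~\ref{sym},
\[
\partial_t\Phi_t=F_t^*\big(\partial_t\tilde\Phi_t+\cL_{X_t}\tilde\Phi_t\big)=F_t^*Q(\tilde\Phi_t)=Q(\Phi_t).
\]

\subsection{Uniqueness}

It suffices to show that two solutions of \eqref{flow} agree on some interval $[0,\delta]$. Indeed, the times up to which they agree form a closed subset of their common interval, and we can restart the argument at any such time.

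For small $\delta$, both solutions lie in the chart centred at $\bar\Phi$. Call them $u$ and $u'$, and put
\[
w=u-u',\qquad Z=\lambda_uw,\qquad y(t)=\lla w,w\rra_u+\|Z\|^2 .
\]
Below, constants may depend on the two solutions, but not on $t\in[0,\delta]$. All derivatives of $u$ and $u'$ are bounded. Hence the values of a smooth function at $(u,Du)$ and at $(u',Du')$ differ by $O(|w|+|Dw|)$, and by $O(|w|)$ if the function depends on the first argument only. Also, $\|w\|^2+\|Z\|^2\leq Cy$.

\medskip

First, Lemma~\ref{sym} gives $\lambda_u\partial_tu=0=\lambda_{u'}\partial_tu'$. Therefore
\[
\partial_tZ=(\partial_t\lambda_u)w+(\lambda_{u'}-\lambda_u)\partial_tu'=O(|w|+|Dw|),
\]
where $\partial_t\lambda_u$ is the first-order operator obtained by differentiating the coefficients of $\lambda_u$. It follows that
\begin{equation}\label{est1}
\tfrac12\tfrac{d}{dt}\|Z\|^2\leq C\|Z\|\,\|w\|_1 .
\end{equation}

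Second, take $v=w$ in \eqref{weak}, once for $u$ and once for $u'$, and subtract. We have
\begin{align*}
G(u)\partial_tu-G(u')\partial_tu'&=G(u)\partial_tw+O(|w|),\\
\partial_pL(u,Du)-\partial_pL(u',Du')&=q(u)(Dw,\cdot\,)+O(|w|),\\
\partial_uL(u,Du)-\partial_uL(u',Du')&=O(|w|+|Dw|),
\end{align*}
where the middle line uses that $L$ is quadratic in $p$. Since $\partial_t(G(u))$ is bounded, we get
\begin{equation}\label{est2}
\tfrac12\tfrac{d}{dt}\lla w,w\rra_u\leq-\int q(u)(Dw,Dw)+C\|w\|\,\|w\|_1 .
\end{equation}

Third, by \eqref{lambda} and Proposition~\ref{key}, G\aa rding's inequality applies to the form $q(0)(Dw,Dw)+|\lambda_0w|^2$. As $t\to0$, the coefficients of $q(u)(Dw,Dw)+|\lambda_uw|^2$ converge uniformly to those of this form. After decreasing $\delta$ we thus have, for some $\kappa>0$,
\begin{equation}\label{est3}
\int q(u)(Dw,Dw)+\|Z\|^2\geq\kappa\|w\|_1^2-C\|w\|^2 .
\end{equation}

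Adding \eqref{est1} and \eqref{est2} and inserting \eqref{est3} yields
\[
\tfrac12\dot y\leq-\kappa\|w\|_1^2+Cy+C\sqrt y\,\|w\|_1\leq\Big(C+\frac{C^2}{4\kappa}\Big)y .
\]
As $y(0)=0$, Gronwall's lemma gives $y=0$. Hence $u=u'$ on $[0,\delta]$.

\medskip

Finally, by uniqueness all solutions of \eqref{flow} fit together to a maximal one. A solution on a closed interval $[0,T]$ can be continued by restarting at $\Phi_T$. The continuation is smooth across $T$, because the equation determines all time derivatives there from $\Phi_T$. So the maximal interval has the form $[0,T)$, and Theorem~A is proved.\qed

\section{The $s$-energy functional}

In this section we prove Theorem~B. Since $|\phi|=1$, the Schr\"odinger--Lichnerowicz formula \cite[Theorem~II.8.8]{lm89} gives
\[
\cE_s(g,\phi)=\tfrac12\int_M\Big((1-8s)|\nabla^g\phi|^2+8s\Big|\sum_ke_k\cdot\nabla^g_{e_k}\phi\Big|^2\Big)\,dv^g .
\]
Thus $\cE_s$ is again of the form \eqref{lagr}, and it is invariant under spin-diffeomorphisms. From \eqref{taudot} and the symmetry of $\gamma$ we get
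\[
\sum_kE_k\cdot\dot\tau_k=E_1\cdot\big(\eta+\tfrac12(\tr\gamma)\bar\chi\big).
\]
As $\eta\perp\bar\chi$, the right hand side of \eqref{squares} is replaced by
\[
|\eta|^2+\tfrac14\big((1-8s)|\gamma|^2+8s(\tr\gamma)^2\big).
\]
Because $0\leq(\tr\gamma)^2\leq(n-1)|\gamma|^2$, this is positive definite in $(\gamma,\eta)$ if $1-8s>0$ and $1+8s(n-2)>0$. Hence Proposition~\ref{key} holds for $\cE_s$. Section~\ref{sec.flow} uses only the form \eqref{lagr}, Lemma~\ref{sym} and Proposition~\ref{key}, so it applies without change.\qed

\end{document}
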